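\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal G}  \newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}  \newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}  \newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}  \newcommand{\cO}{\mathcal O}
\newcommand{\hd}{{}^{\star}}  \newcommand{\vol}{\hat\epsilon}
\newcommand{\ba}{\bar a}      \newcommand{\Up}{\Upsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\prg}[1]{\medskip\noindent{\bf #1}}
\newenvironment{result}[1]{\begin{quote}{\bf Result #1.}\ }{\end{quote}}

\begin{document}

\title{3D gravity with propagating torsion:\\
spectrum and unitarity of the AdS sector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the linearized field equations of three-dimensional gravity with
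propagating torsion on the black hole with torsion, for an arbitrary
Lagrangian function of torsion and curvature, away from critical couplings.
The norms of the massive modes of spin 2, 1 and 0 are governed by three
$2\times2$ matrices whose sum vanishes. As a consequence, exactly fifteen
unitary spectra exist, and none has more than four modes. For the general
parity-preserving quadratic model, we determine all noncritical unitary
vacua. When the background torsion is nonzero, a ghost or a tachyon appears
as soon as any mode propagates, except on one explicit fine-tuned family.
We also show that the asymptotic Virasoro symmetry persists when the
massive modes are excited.
\end{abstract}

\section{Introduction}

Three-dimensional (3D) gravity is the simplest setting in which black
holes, asymptotic symmetries and the consistency of gravitational dynamics
can be examined together. With a negative cosmological constant, general
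relativity has the BTZ black hole \cite{btz} and an asymptotic Virasoro
symmetry \cite{bh}. Both have counterparts in \emph{Poincar\'e gauge
theory} (PGT), where torsion joins curvature as a field strength. The
topological Mielke--Baekler (MB) model \cite{mb} admits a black hole with
torsion \cite{garcia}, and its asymptotic charges form two Virasoro
algebras \cite{bc04}.

Terms quadratic in the field strengths make the torsion propagate.
Blagojevi\'c and Cvetkovi\'c \cite{bc12} showed that the black hole with
torsion survives in the general parity-preserving quadratic PGT, and they
found its conserved charges and central charges. The solution has two
branches, with background torsion $p=0$ or $p\ne0$. However, the particle
spectrum in \cite{bc12} refers to Minkowski space, and the asymptotic
conditions used there exclude slowly decaying modes. It remained open
whether the black hole is an acceptable background for the propagating
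torsion.

Parts of this question have been answered. On Minkowski space, the
no-ghost conditions for each spin were derived by Helay\"el-Neto et al.\
\cite{hn}, following the four-dimensional analysis of \cite{svn}. On
(A)dS, the scalar masses are known in two minimal models with
$a_1=b_4=b_5a_2=0$ \cite{bc13}, and exact spin-2 waves are known over
Riemannian AdS \cite{siklos}. Aoki \cite{aoki} related the pure spin-2
model to zwei-dreibein gravity \cite{zdg}, and showed that its torsion-free
vacuum can be unitary with positive central charges. In four dimensions,
Nikiforova and Damour \cite{nd} found an instability of a de Sitter
solution with torsion in a particular model. As far as we know, neither the
complete AdS spectrum nor the unitarity of the branch $p\ne0$ has been
determined.

Here we solve both problems. We treat any Lagrangian function of torsion
and curvature, with or without parity, and we allow any of its quadratic
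couplings to vanish. Only the critical points listed in section 3.1 are
left out. Our main conclusion concerns the model of \cite{bc12}: apart from
one fine-tuned family, \emph{a black hole with $p\ne0$ is unitary only if
no torsion mode propagates on it}. Two known ideas enter the derivation.
One is the use of field strengths that vanish on AdS \cite{mm}. The other
is the shift of the gauge field that separates a Chern--Simons theory from
a massive one \cite{dj,mmg}.

Section 2 separates the topological and massive parts of the Lagrangian.
In section 3 we find the general solution of the linearized equations, and
in section 4 we derive a sum rule for the norms and list the unitary
spectra. Section 5 applies these results to the black hole of \cite{bc12}.
Section 6 extends the asymptotic symmetry to configurations with massive
excitations, and section 7 contains concluding remarks. Two calculations
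are placed in the appendices.

We keep the conventions of \cite{bc12}: $\eta_{ij}=(+,-,-)$,
$\varepsilon^{012}=1$, and wedge products are implicit. We write
$(X\times Y)^i=\varepsilon^i{}_{jk}X^jY^k$, $X\cdot Y=X^iY_i$,
$\hd b=\frac12b\times b$ and $\vol=b^0b^1b^2$. Vectors are identified with
1-forms, so that $\hd\curl V=dV$.

\section{Lagrangian formalism in the AdS sector}

\subsection{Lagrangian and its vacua}

The variables are the triad $b^i$ and the Lie dual connection $\omega^i$.
We expand their field strengths as
\[
T^i=db^i+(\omega\times b)^i=\cT^{ij}\,\hd b_j\,,\qquad
R^i=d\omega^i+\tfrac12(\omega\times\omega)^i=\cR^{ij}\,\hd b_j\,,
\]
and consider the Lagrangian
\begin{equation}
L=\cL(\cT,\cR)\,\vol+\kappa L_{\rm CS}\,,\qquad
L_{\rm CS}=\omega\cdot d\omega+\tfrac13\omega\cdot(\omega\times\omega)\,,
\label{L}
\end{equation}
where $\cL$ is any smooth Lorentz invariant function. The subscripts
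$J=2,1,0$ will label the symmetric traceless, antisymmetric and trace parts
of a tensor. With $X^2=X_{ij}X^{ij}$, the model of \cite{bc12} has
$\kappa=0$ and
\begin{equation}
\cL=2a\cR^i{}_i-2\Lambda_0+a_1\cT_2^2+a_2\cT_1^2+a_3\cT_0^2
    +b_4\cR_2^2+b_5\cR_1^2+b_6\cR_0^2\,.
\label{quad}
\end{equation}

By a \emph{vacuum} we mean a solution with
\begin{equation}
T=p\,\hd b\,,\qquad R=q\,\hd b\,,\qquad q-\tfrac14p^2=-\ell^{-2}<0\,,
\label{vac}
\end{equation}
where $p$ and $q$ are constants. Its metric is locally AdS$_3$, and
$\omega=\tilde\omega+\frac p2b$, with $\tilde\omega$ Riemannian. Both
AdS$_3$ and the black hole with torsion are of this form.

Introduce the doublets
\[
A=(b,\omega)^T,\qquad F=(T-p\,\hd b,\;R-q\,\hd b)^T=:\hd f\,,
\qquad f^i=f^{ij}b_j\,.
\]
Transposition always refers to the doublet index. By Lorentz invariance
and Schur's lemma, the expansion of $\cL$ around $f=0$ reads
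\begin{equation}
\cL=\cL_0+\tau\,\cT^i{}_i+\rho\,\cR^i{}_i+\cQ(f)\,,\qquad
\cQ=\tfrac12\sum_Jf_J^TH_Jf_J+O(f^3)\,,
\label{exp}
\end{equation}
with constants $\cL_0,\tau,\rho$ and three symmetric $2\times2$ matrices
$H_J$. Thus, exactly,
\begin{equation}
L=L_{\rm MB}+\cQ\,\vol\,,\qquad
L_{\rm MB}=\cL_0\vol+\tau\,b\cdot T+\rho\,b\cdot R+\kappa L_{\rm CS}\,.
\label{split}
\end{equation}
The variation of $\cQ\vol$ vanishes at $f=0$. Hence \eqref{vac} is a
solution precisely when it solves the MB equations,
\begin{equation}
\cL_0+2\tau p+\rho q=0\,,\qquad 2\tau+\rho p+2\kappa q=0\,.
\label{vaceq}
\end{equation}
Then $\delta L_{\rm MB}=\delta A^T\cG\cdot F$ up to an exact form, where
\begin{equation}
\cG=\begin{pmatrix}2\tau&\rho\\ \rho&2\kappa\end{pmatrix},\qquad
\det\cG=-\frac{c_+c_-}{(12\pi\ell)^2}\,,\qquad
c_\pm:=12\pi\left[(\rho+\kappa p)\ell\pm2\kappa\right].
\label{G}
\end{equation}
The numbers $c_\pm$ are the central charges of $L_{\rm MB}$ \cite{bc04}.
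We assume that $c_+c_-\ne0$.

Now define a doublet of 1-forms $k^i=k^{ij}b_j$ by
$\cG k^{ij}=\partial\cQ/\partial f_{ij}$. This is the equation for $f$ in
the first-order Lagrangian $L_{\rm MB}+k^T\cG\cdot(F-\hd f)+\cQ(f)\vol$, in
which $A$, $k$ and $f$ are independent. Up to an exact form, the derivative
terms of this Lagrangian are
\begin{equation}
\tfrac12\cA^T\cG\cdot d\cA-\tfrac12k^T\cG\cdot dk\,,\qquad \cA:=A+k\,.
\label{kin}
\end{equation}

\subsection{Linearized field equations}

In sections 2.2--5, $b$ denotes the background triad and $\nabla$ its
Riemannian covariant derivative. For a perturbation $x=\delta A$, one finds
\begin{equation}
\delta F=\cD x:=\nabla x+\Sigma\,b\times x\,,\qquad
\Sigma=\begin{pmatrix}-p/2&1\\-q&p/2\end{pmatrix},\qquad
\Sigma^2=\ell^{-2}\,.
\label{Sigma}
\end{equation}
We call a matrix $X$ \emph{self-adjoint} if $\cG X$ is symmetric. The
second condition in \eqref{vaceq} says that $\Sigma$ is self-adjoint. The
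quadratic action $\frac12x^T\cG\cdot\cD x+\frac12\sum_Jf_J^TH_Jf_J\,\vol$
therefore yields
\begin{equation}
\cD(x+k)=0\,,\qquad \cG k_J=H_Jf_J\,,\qquad \hd f=\cD x\,.
\label{lin}
\end{equation}
So $x+k$ solves the linearized MB equations, and all local dynamics resides
in $k$.

Any vector-valued 1-form can be written as $k=S+b\times V+s\,b$, with $S$
symmetric and traceless. Then $b\times k=\hd(-S+b\times V+2s\,b)$, so the
map $k\mapsto b\times k$ is invertible, with eigenvalues
$(\sigma_2,\sigma_1,\sigma_0)=(-1,1,2)$. We can thus define a 1-form
$y[k]=y_S+b\times y_V+y_sb$ by
\begin{equation}
\nabla k+b\times y[k]=0\,.
\label{ydef}
\end{equation}
The antisymmetric part and the trace of this equation give
\begin{equation}
y_V=\tfrac12(\dv S-\curl V)-\partial s\,,\qquad y_s=\tfrac13\dv V\,.
\label{ycomp}
\end{equation}
Since $\hd f=-\cD k=b\times(y-\Sigma k)$, the system \eqref{lin} is
equivalent to $\cD(x+k)=0$ together with
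\begin{equation}
(1+n_J\Sigma)\,k_J=n_J\,y[k]_J\,,\qquad n_J:=\sigma_J\cG^{-1}H_J\,,
\qquad J=2,1,0\,.
\label{keq}
\end{equation}
The $n_J$ are self-adjoint. We never assume that they are invertible.

\section{Particle spectrum on AdS background}

\subsection{Regular vacua}

Let us introduce the polynomials
\begin{equation}
P_2(\lambda)=\det\left[1+n_2(\Sigma-\lambda)\right],\qquad
P_1(\lambda)=\det\left[1+n_1\Sigma+\Sigma n_2
             -\tfrac12\lambda(n_2-n_1)\right].
\label{P21}
\end{equation}
If $P_2(0)P_2(1/\ell)P_2(-1/\ell)P_1(0)\ne0$, the following matrices exist:
\begin{equation}
\begin{gathered}
\nu=(1+n_2\Sigma)^{-1}n_2\,,\qquad \Gamma=(1-\nu^2/\ell^2)^{-1}\,,\\
\Up=W^{-1}n_1\,,\qquad W:=1+n_1(\Sigma-\nu/\ell^2)\,.
\end{gathered}
\label{nu}
\end{equation}
Here we used $\det(1-\lambda\nu)=P_2(\lambda)/P_2(0)$ and
$W(1+\Sigma n_2)=1+n_1\Sigma+\Sigma n_2$. The identity
$(1+nX)^{-1}n=n(1+Xn)^{-1}$ shows that $\nu$, $\Gamma$ and $\Up$ are
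self-adjoint. The third polynomial is
\begin{equation}
\begin{gathered}
P_0(m^2)=\det\left[3(1+n_0\Sigma)-m^2B\Up\right],\\
B:=n_0-(1+n_0\Sigma)\nu=(n_0-n_2)(1+\Sigma n_2)^{-1}.
\end{gathered}
\label{P0}
\end{equation}

A vacuum is called \emph{regular} if
\begin{equation}
c_+c_-\,P_2(0)P_2(1/\ell)P_2(-1/\ell)P_1(0)\ne0\,,\qquad P_0\not\equiv0\,.
\label{reg}
\end{equation}
This excludes a vanishing central charge, a spin-2 mode at the critical
values $\lambda=0,\pm1/\ell$, a massless vector, and an identically
degenerate mode equation. Massless scalars are allowed, and so is the
absence of any of the modes. From now on, all vacua are regular.

Choose a real number $m_*^2$ with $P_0(m_*^2)\ne0$, and define the inverse
mass matrices
\begin{equation}
M_2=\nu\,,\qquad M_1=\tfrac12(\nu-\Up\Gamma^{-1})\,,\qquad
M_0=\left[3(1+n_0\Sigma)-m_*^2B\Up\right]^{-1}B\Up\,.
\label{M}
\end{equation}
Since $B(1+\Sigma n_0)$ is self-adjoint, the factor to the left of the last
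$\Up$ in $M_0$ is self-adjoint too. When $P_0(0)\ne0$, we take $m_*=0$, so
that
\begin{equation}
M_0=\tfrac13(\nu_0-\nu)\Up\,,\qquad \nu_0:=(1+n_0\Sigma)^{-1}n_0\,.
\label{M0}
\end{equation}
From \eqref{nu} one obtains
\begin{equation}
M_1=\tfrac12W^{-1}(n_2-n_1)(1+\Sigma n_2)^{-1}\,.
\label{M1}
\end{equation}
Hence, the nonzero eigenvalues of $M_2$ and $M_1$ are $1/\lambda$, and
those of $M_0$ are $1/(m^2-m_*^2)$, where $\lambda$ and $m^2$ run over the
roots of the corresponding $P_J$.

\subsection{General solution}

We solve the three equations \eqref{keq} in turn. On the background,
$\nabla b=0$ and $\nabla\nabla X=-\ell^{-2}\,b\times(b\times X)$. For a
scalar $\chi$ and a vector $\psi$, this implies
\begin{equation}
y[\chi b]=-b\times\partial\chi\,,\qquad y[b\times\psi]=\nabla\psi\,,\qquad
y[\nabla\psi]=\ell^{-2}\,b\times\psi\,.
\label{ybasic}
\end{equation}

\prg{The equation $J=2$.} It states that $k-\nu y[k]$ has no symmetric
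traceless part. For doublets $\chi$ and $\psi$, put
$k_p=-\chi b+b\times\psi+\nu\nabla\psi$. By \eqref{ybasic},
\begin{equation}
k_p-\nu y[k_p]=-\chi b+b\times(\Gamma^{-1}\psi-\nu\partial\chi)\,.
\label{kp}
\end{equation}
The right-hand side is an arbitrary 1-form without a symmetric traceless
part. The solutions are therefore exactly the fields $k=h+k_p$ with
$h=\nu y[h]$, and $k$ determines $(h,\psi,\chi)$ uniquely.

Split the doublet space into the parts on which $\nu$ is nilpotent and
invertible. On the first, $h=\nu^2y[y[h]]=0$. On the second,
$\nabla h+\nu^{-1}b\times h=0$, and one more $\nabla$ gives
$(\nu^{-2}-\ell^{-2})\,b\times(b\times h)=0$. The 3-form
$b\times(b\times h)$ equals $-2V\vol$, where $V$ is the vector part of $h$.
So $V=0$, and \eqref{ycomp} then gives $s=0$ and $\dv S=0$. Thus $h$ is
transverse and traceless (TT). For such a field,
$y[h]_{ij}=(\curl h)_{ij}:=\varepsilon_j{}^{mn}\nabla_mh_{in}$ is symmetric
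and traceless, so $h$ drops out of the other two equations.

\prg{The equation $J=1$.} The vector and trace parts of $k$ and $y[k]$ are
\begin{equation}
\begin{aligned}
V&=\psi-\tfrac12\nu\curl\psi\,,&
y_V&=\partial\chi+\ell^{-2}\nu\psi-\tfrac12\curl\psi\,,\\
s&=-\chi+\tfrac13\nu\dv\psi\,,& y_s&=\tfrac13\dv\psi\,.
\end{aligned}
\label{parts}
\end{equation}
Multiplied by $W^{-1}$, the equation becomes
\[
V=\Up(y_V-\ell^{-2}\nu V)
 =\Up\left(\partial\chi-\tfrac12\Gamma^{-1}\curl\psi\right).
\]
For $U:=\psi-\Up\partial\chi$, this reads $U=M_1\curl U$. In particular,
$\dv U=0$.

\prg{The equation $J=0$.} Since $\dv\psi=\Up\Box\chi$, it takes the form
$B\Up\Box\chi+3(1+n_0\Sigma)\chi=0$.

\medskip
Every step above is reversible, and we arrive at the following statement.

\begin{result}{1}
On any regular vacuum of \eqref{L}, the general solution of the linearized
equations is $x=x_0-k$, where $\cD x_0=0$ and
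\begin{equation}
k=h-\chi b+b\times\psi+\nu\nabla\psi\,,\qquad \psi=U+\Up\partial\chi\,.
\label{sol}
\end{equation}
The TT tensor $h$, the vector $U$ and the scalar $\chi$ are uniquely
determined by $k$, and they obey the decoupled equations
\begin{equation}
h=M_2\curl h\,,\qquad U=M_1\curl U\,,\qquad \chi=-M_0(\Box+m_*^2)\chi\,.
\label{dec}
\end{equation}
There are $N_J=\deg P_J\le2$ modes of spin $J$, and their masses are the
roots of $P_J$.
\end{result}

For the last assertion, note that a component on which $M_J$ is nilpotent
vanishes by iteration. Each field thus takes values in the $N_J$-dimensional
subspace $E_J$ on which $M_J$ is invertible. A real root $\lambda$ of $P_2$
or $P_1$ describes one helicity state, of conformal dimension
$\Delta=1+|\lambda|\ell$. A root $m^2$ of $P_0$ describes a scalar with
$\Delta=1+\sqrt{1+m^2\ell^2}$.

\section{Unitarity}

\subsection{Norms of the massive modes}

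By \eqref{kin}, the symplectic current of two linearized solutions is the
MB current of $x_0$ plus $k^T\cG\cdot k'$. Let us define three symmetric
matrices,
\begin{equation}
K_2=-\cG\Gamma\nu\,,\qquad K_1=2\cG M_1\Gamma=\cG(\Gamma\nu-\Up)\,,\qquad
K_0=\cG\Up\,.
\label{K}
\end{equation}
In Appendix A we show that, on shell and up to an exact form,
\begin{equation}
k^T\cG\cdot k'\simeq h^T\cG\cdot h'+U^T\cG\Gamma^{-1}U'
 +2\left(\chi'^TK_0\,\hd d\chi-\chi^TK_0\,\hd d\chi'\right).
\label{sympl}
\end{equation}
Consider a mode proportional to a real eigenvector $v\in E_J$. By
\eqref{dec} and \eqref{sympl}, it has the field equation and the symplectic
current of one of the standard Lagrangians
\[
-\tfrac g2\,h\cdot(\nabla h+\lambda\,b\times h)\,,\qquad
-\tfrac g2\,U(dU-\lambda\,\hd U)\,,\qquad
g\,(\partial\chi\cdot\partial\chi-m^2\chi^2)\,\vol\,,
\]
with $g=v^T\cG v$, $v^T\cG\Gamma^{-1}v$ and $v^TK_0v$, respectively. The
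conditions for these fields to be unitary are known:
\begin{itemize}
\item[(a)] for spin 2, $|\lambda|\ell>1$ and $g\lambda<0$, which is the
Fierz--Pauli sign of the mass term \cite{mmg};
\item[(b)] for spin 1, $g\lambda>0$, which is the Proca sign \cite{tpn};
\item[(c)] for spin 0, $g>0$ and $m^2\ell^2>-1$, the
Breitenlohner--Freedman bound \cite{bf}, taken here as a strict inequality.
\end{itemize}
We call a vacuum \emph{bulk unitary} if its massive sector is an orthogonal
sum of such fields. Otherwise we say that it has a ghost or a tachyon; this
includes complex masses and logarithmic modes. The definition depends on
the vacuum only through $(p,q)$, so it is the same for AdS$_3$ and for the
black hole.

For eigenvectors of $M_2$ and $M_1$, respectively, we have
\[
v^TK_2v=-\frac{g\lambda}{\lambda^2-\ell^{-2}}\,,\qquad
(\Gamma^{-1}v)^TK_1(\Gamma^{-1}v)=\frac{2g}{\lambda}\,.
\]
Unitarity therefore requires $K_2$, $K_1$ and $K_0$ to be positive definite
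on $E_2$, $\Gamma^{-1}E_1$ and $E_0$. Conversely, $M_2$, $M_1$ and $M_0$
are symmetric operators with respect to the forms $K_2$,
$(\Gamma^{-1})^TK_1\Gamma^{-1}$ and $K_0$. Positivity of these forms on
$E_J$ thus gives real masses and an orthogonal eigenbasis.

Finally, if $N_J\ge1$, the doublet space equals $E_J\oplus\ker M_J$. Since
$\ker K_2=\ker M_2$ and $\ker K_1=\Gamma^{-1}\ker M_1$, positivity for
$J=1,2$ means simply that $K_J\ge0$. Thus, a regular vacuum is bulk unitary
if and only if
\begin{equation}
\begin{aligned}
&N_2=0,\ \text{or } K_2\ge0 \text{ and the roots of }P_2
       \text{ obey }|\lambda|\ell>1;\\
&N_1=0,\ \text{or } K_1\ge0;\\
&K_0>0\text{ on }E_0,\text{ and the roots of }P_0
       \text{ obey }m^2\ell^2>-1.
\end{aligned}
\label{crit}
\end{equation}

\subsection{The sum rule}

The matrices \eqref{K} are not independent. They obey
\begin{equation}
K_2+K_1+K_0=0\,.
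\label{sum}
\end{equation}
Let the vacuum be bulk unitary. If $N_1\ge1$ and $N_2\ge1$, then
$K_0\le0$, so no scalar can propagate. If $N_0=2$, then $K_0>0$. In that
case $N_2\ge1$ would force $K_1<0$, hence $N_1=2$, in conflict with
\eqref{crit}. Interchanging the two spins excludes $N_1\ge1$. This proves
the first half of the next statement, and Appendix B proves the second.

\begin{result}{2}
A regular bulk unitary vacuum of any Lagrangian \eqref{L} satisfies one of
the conditions
\[
N_0=0\,;\qquad N_0=1,\ N_1N_2=0\,;\qquad N_0=2,\ N_1=N_2=0\,.
\]
Each of these fifteen triples $(N_2,N_1,N_0)$ is realized, with $c_\pm>0$,
by a quadratic Lagrangian, if parity-odd terms are allowed.
\end{result}

In particular, all three spins are never unitary together, and at most four
modes can be. The generic theory, with six modes, has no regular unitary
AdS vacuum.

\section{The black hole with torsion}

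\subsection{Characteristic matrices of the quadratic model}

For the model \eqref{quad}, put $\ba=a+qb_6$. Then $\rho=2\ba$,
$\tau=2a_3p$ and $\cL_0=-2\Lambda_0-3a_3p^2-3b_6q^2$. Equations
\eqref{vaceq} and \eqref{G} reproduce the results of \cite{bc12}:
\begin{equation}
aq-\Lambda_0+\tfrac12p^2a_3-\tfrac12q^2b_6=0\,,\qquad
p(\ba+2a_3)=0\,,\qquad c_\pm=24\pi\ba\ell\,.
\label{bcvac}
\end{equation}
On both branches,
\[
\cG=2\ba\,\hat\cG\,,\qquad
\hat\cG=\begin{pmatrix}-p&1\\1&0\end{pmatrix},\qquad
n_J=\hat\cG^{-1}D_J\,,\qquad D_J=\diag(\alpha_J,\beta_J)\,,
\]
where
\begin{equation}
(\alpha_2,\alpha_1,\alpha_0)=(-a_1,\,a_2,\,2a_3)/\ba\,,\qquad
(\beta_2,\beta_1,\beta_0)=(-b_4,\,b_5,\,2b_6)/\ba\,.
\end{equation}
The determinants \eqref{P21} become
\begin{align}
P_2={}&(1+\alpha_2)(1-q\beta_2)
 +\beta_2\left(\tfrac p2-\lambda\right)
  \left[p+\alpha_2\left(\tfrac p2+\lambda\right)\right],\label{P2q}\\
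P_1={}&(1+\alpha_1-q\beta_2)(1+\alpha_2-q\beta_1)\nonumber\\
 &+\tfrac14\left[p(2+\alpha_1+\alpha_2)+\lambda(\alpha_2-\alpha_1)\right]
  \left[p(\beta_1+\beta_2)-\lambda(\beta_2-\beta_1)\right].\label{P1q}
\end{align}
Next, let $z_2=\hat\cG\nu$, $z_0=\hat\cG\nu_0$ and $u=p^2/2-q$. Inverting a
$2\times2$ matrix, we find
\begin{equation}
z_J=\frac1{d_J}\begin{pmatrix}
\alpha_J(1+u\beta_J)&-\frac p2\alpha_J\beta_J\\[2pt]
-\frac p2\alpha_J\beta_J&\beta_J(1+\alpha_J)\end{pmatrix},\qquad
d_J=1+\alpha_J+u\beta_J+\frac{\alpha_J\beta_J}{\ell^2}\,,
\label{z}
\end{equation}
with $d_2=P_2(0)$ and $9d_0=P_0(0)$. The norm matrices are
\begin{equation}
K_2=-2\ba\,z_2\Gamma\,,\qquad
K_0=2\ba\,D_1\left[1+(\Sigma-\nu/\ell^2)\hat\cG^{-1}D_1\right]^{-1}.
\label{Kq}
\end{equation}
They have the same ranges as $D_2$ and $D_1$, respectively.

\subsection{The branch $p=0$}

Here the matrices $z_J$ and $K_J$ are diagonal. With
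\[
w_0=\ba-a_1-b_4/\ell^2\,,\qquad w_+=\ba+a_2-b_4/\ell^2\,,\qquad
w_-=\ba-a_1+b_5/\ell^2\,,
\]
the masses are
\begin{equation}
\begin{aligned}
\lambda_2^2&=\frac{(\ba-a_1)(\ba-b_4/\ell^2)}{a_1b_4}\,,&
\lambda_1^2&=\frac{4w_+w_-}{(a_1+a_2)(b_4+b_5)}\,,\\
m_{0^+}^2&=\frac{3w_+(\ba+2b_6/\ell^2)}{a_2(b_4+2b_6)}\,,&
m_{0^-}^2&=\frac{3w_-(\ba+2a_3)}{b_5(a_1+2a_3)}\,.
\end{aligned}
\label{masses}
\end{equation}
A mode is absent when its denominator vanishes. The norm matrices read
\begin{equation}
\begin{aligned}
K_2&=\frac2{w_0}\diag\left(a_1(\ba-b_4/\ell^2),\ b_4(\ba-a_1)\right),\\
K_1&=-\frac2{w_0}\diag\left(\frac{(a_1+a_2)(\ba-b_4/\ell^2)^2}{w_+},\
     \frac{(b_4+b_5)(\ba-a_1)^2}{w_-}\right),\\
K_0&=2\diag\left(\frac{a_2(\ba-b_4/\ell^2)}{w_+},\
     \frac{b_5(\ba-a_1)}{w_-}\right).
\end{aligned}
\label{Kp0}
\end{equation}
The two entries of $K_0$ belong to $0^+$ and $0^-$. Inserted into
\eqref{crit}, these formulas give all unitary vacua with $p=0$. For
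instance, the maximal spectrum $(2,2,0)$ is unitary, with $c_\pm>0$, when
\begin{gather*}
a_1+2a_3=b_4+2b_6=0\,,\qquad a_1,\,b_4,\,w_0,\,w_+,\,w_->0\,,\\
a_1+a_2<0\,,\qquad b_4+b_5<0\,.
\end{gather*}

As a check, the scalar masses reduce to those of \cite{bc13} in the two
minimal models. For $\ell\to\infty$, the masses of spin 0 and 1 become
those of \cite{bc12}. The value of $\lambda_2^2$ agrees with Eq.~(18a) of
\cite{hn} at zero Chern--Simons coupling; the formula printed in
\cite{bc12} has the opposite overall sign.

\subsection{The branch $p\ne0$}

The vacuum equation now fixes $\alpha_0=-1$, and this severely restricts
unitarity. Let
\[
Y_J=u+\frac1{\beta_J}\,,\qquad Z=(1,p)\,z_2\,(1,p)^T\,.
\]
Note that $Z=\alpha_2/(1+\alpha_2)$ if $b_4=0$, and $Z=p^2/Y_2$ if $a_1=0$
and $b_4\ne0$.

\begin{result}{3}
Consider a regular vacuum of \eqref{quad} with $p\ne0$. If $b_4=b_5=0$, no
mode propagates. Otherwise at least one mode propagates, and the vacuum is
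bulk unitary if and only if
\begin{equation}
a_2=0\,,\qquad a_1b_4=0\,,\qquad b_5b_6\ne0\,,\qquad
Y_0=p^2\left(1-\tfrac14Z\right),
\label{tune}
\end{equation}
and, for $\ba>0$,
\begin{equation}
Y_1<Z/\ell^2\,,\qquad
\begin{cases}Z\ge0&\text{if }b_4=0\,,\\
Y_2<0\,,\ \ Y_2\le Y_1&\text{if }b_4\ne0\,.\end{cases}
\label{ineq}
\end{equation}
For $\ba<0$, the inequalities are reversed. The resulting spectra are
$(0,1,0)$, $(0,2,0)$, $(1,0,0)$ and $(1,1,0)$.
\end{result}

The proof rests on two observations. First, $d_0=p^2\beta_0/4$. If
$\beta_0=0$, then $1+n_0\Sigma$ annihilates $\hat e:=(0,1)^T$. If
$\beta_0\ne0$, then
\begin{equation}
z_0=\begin{pmatrix}-4Y_0/p^2&2/p\\2/p&0\end{pmatrix}.
\label{z0}
\end{equation}
Second, the coefficients of $\lambda^2$ and $\lambda$ in $P_1$ are
\begin{equation}
-\tfrac14(\alpha_2-\alpha_1)(\beta_2-\beta_1)\,,\qquad
-\tfrac p2\left[\beta_2(1+\alpha_1)-\beta_1(1+\alpha_2)\right].
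\label{coef}
\end{equation}

\prg{(i) The case $\beta_1=\beta_2=0$.} Both $P_2$ and $P_1$ are constant.
By \eqref{Kq}, only the $11$ entry of $K_0$ can be nonzero, so
$\Up\hat e=0$. If $\beta_0$ vanished, we would have $P_0\equiv0$. Hence
$\beta_0\ne0$, and \eqref{M0} applies. Now $\det M_0=0$, and the trace of
$M_0$ is proportional to $(z_0-z_2)_{22}=0$. Thus no scalar propagates
either.

\prg{(ii) Necessary conditions for $\beta_2\ne0$.} By \eqref{P2q},
$N_2\ge1$. Assume unitarity, so that $K_2\ge0$. We must have
$\alpha_2\ne-1$. Otherwise $N_2=2$, and condition (a) would make $z_2$
definite, whereas $(z_2)_{22}=0$ by \eqref{z}.

Next, $K_1\ge0$. For $N_1\ge1$, this is \eqref{crit}. For $N_1=0$, both
expressions \eqref{coef} vanish. Since $\beta_2(1+\alpha_2)\ne0$, either of
the equalities $\alpha_1=\alpha_2$ and $\beta_1=\beta_2$ then implies the
other. So $n_1=n_2$, and $K_1=0$ by \eqref{M1}.

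The sum rule now gives $K_0\le0$, hence $N_0=0$. Therefore $\beta_0\ne0$
and $M_0$ is nilpotent. Suppose that $K_0$ is definite. Then $M_0$ is
diagonalizable, being symmetric with respect to $K_0$, so it vanishes. As
$\Up$ is invertible, this requires $B=0$, or $n_0=n_2$, which contradicts
$\alpha_2\ne\alpha_0$.

Thus $K_0$ is singular. The range of $-K_0=K_1+K_2$ contains that of
$K_2\ne0$, so both have rank one and the same range. The same then holds
for $D_1$ and $D_2$, which means that $\alpha_1=\alpha_2=0$ and
$\beta_1\ne0$.

\prg{(iii) Necessary conditions for $\beta_2=0$, $\beta_1\ne0$.} Regularity
gives $1+\alpha_2\ne0$, so $N_1\ge1$ by \eqref{coef}. Assume unitarity, so
that $K_1\ge0$. In this case $\nu^2=0$ and $K_2=-2\ba\diag(Z,0)$. The sum
rule yields $\hat e^TK_0\hat e\le0$.

If $\beta_0=0$, then $\hat e\in E_0$ is a massless scalar whose norm is not
positive. Hence $\beta_0\ne0$, and $B$ is invertible. If $\alpha_1\ne0$,
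then $\Up$ is invertible as well. This gives $N_0=2$ and requires $K_0>0$,
which is impossible. Thus $\alpha_1=0$.

\prg{(iv) The remaining family.} In (ii) and (iii) we found that
$\alpha_1=\alpha_2\beta_2=0$ and $\beta_0\beta_1\ne0$. Under these
conditions, \eqref{Kq} gives
\[
K_0=2\ba\diag\left(0,\frac1{Y_1-Z/\ell^2}\right),\qquad
K_2=\begin{cases}-2\ba\diag(Z,0)&\text{if }\beta_2=0\,,\\[4pt]
-2\ba\diag\left(0,\dfrac1{Y_2-Z/\ell^2}\right)&\text{if }\beta_2\ne0\,.
\end{cases}
\]
Take $\ba>0$; the other sign is treated in the same way. For $\beta_2=0$,
the condition $K_1=-K_2-K_0\ge0$ is exactly \eqref{ineq}. For
$\beta_2\ne0$, the only root of $P_2$ is $\lambda=Y_2/p$. The first line of
\eqref{crit} then reads $Y_2<0$ and $Y_2<Z/\ell^2$, and $K_1\ge0$ adds
$Y_2\le Y_1<Z/\ell^2$. This is again \eqref{ineq}.

In both cases $K_0\le0$, so the last line of \eqref{crit} holds if and only
if $N_0=0$. Since $\det M_0=0$, this means that the trace of $M_0$
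vanishes. By \eqref{M0} and \eqref{z0}, the trace is a nonzero multiple of
\[
(1,p)(z_0-z_2)(1,p)^T=4-4Y_0/p^2-Z\,,
\]
which gives the last condition in \eqref{tune}. The degrees of \eqref{P2q}
and \eqref{P1q} give the four listed spectra. This completes the proof.

\medskip
The exceptional family is not empty. For $a>0$, the couplings
\[
a_1=a_2=0\,,\qquad a_3=-\frac a2\,,\qquad
b_4=-b_5=b_6=\frac{a\ell^2}6\,,\qquad \Lambda_0=-\frac a{\ell^2}
\]
admit the regular vacuum $p=2/\ell$, $q=0$. It has $\ell^2Y_1=\ell^2Y_2=-4$,
$Z=-1$, $\ell^2Y_0=5$ and $c_\pm>0$. Its only massive mode is a unitary
spin-2 state of a single helicity, with $\lambda=-2/\ell$ and $\Delta=3$.

Outside this family, Result 3 rules out every regular vacuum with $p\ne0$
and a propagating mode. In particular, \emph{the black hole with $p\ne0$
has a ghost or a tachyon whenever $a_1b_4\ne0$}. This covers the pure
spin-2 model of \cite{aoki}, although its branch $p=0$ can be unitary.
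Likewise, the pseudoscalar of \cite{bc13} is accompanied on the branch
$p\ne0$ by a vector mode, and the two have opposite norms because $K_2=0$.

\section{AdS asymptotic structure}

We now return to the nonlinear theory \eqref{L}. Write $X=\cO_s$ if the
orthonormal components of a tensor $X$ are $O(r^{-s})$, together with their
variations and their derivatives along $\partial_t$, $\partial_\varphi$ and
$r\partial_r$. The asymptotic conditions of \cite{bc12} imply $k=\cO_2$. A
normalizable mode has $k=\cO_\Delta$, so they exclude unitary vectors and
scalars with $1<\Delta<2$. To admit these modes, we impose the
Brown--Henneaux conditions on $\cA=A+k$ instead of $A$.

\subsection{Asymptotic conditions}

Let $\bar A$ range over the solutions of $L_{\rm MB}$ in Ba\~nados form
\cite{banados}, which depend on two chiral functions. We use the following
known facts \cite{bh,bc04,banados}. Variations within this family are
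$\cO_2$. The family is preserved by diffeomorphisms $\xi$ and Lorentz
rotations $\theta$ for which $\xi^t$, $\xi^\varphi$, $\xi^r/r$ and
$\theta^i$ are $O(1)$. Up to a conventional overall sign, the charges obey
\begin{equation}
\delta\bar Q=\oint(\xi\rfloor\bar A+\theta\hat e)^T\cG\cdot\delta\bar A\,.
\label{QMB}
\end{equation}
They are finite, integrable and conserved, and they form two Virasoro
algebras with central charges $c_\pm$.

For a fixed $\epsilon>0$, we require
\begin{equation}
\cA=\bar A+\cO_{2+\epsilon}\,,\qquad k=\cO_{1+\epsilon}\,.
\label{bc}
\end{equation}
The black hole satisfies these conditions. At the linear level, so does
every normalizable mode with $\Delta\ge1+\epsilon$, because it has
$\delta\cA=x+k=0$. The tensors $\cA-\bar A$ and $k$ transform homogeneously
under $(\xi,\theta)$, so their falloff is preserved.

\subsection{Conserved charges and asymptotic symmetry}

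In a first-order theory, the variation of the surface charge is fixed by
the derivative terms of the Lagrangian \cite{nester}. For \eqref{kin}, it
reads
\begin{equation}
\delta Q=\oint\left[(\xi\rfloor\cA+\theta\hat e)^T\cG\cdot\delta\cA
-(\xi\rfloor k)^T\cG\cdot\delta k\right].
\label{Q}
\end{equation}
The orthonormal components of $\xi$ and $\partial_\varphi$ are $O(r)$.
Hence $\xi\rfloor\bar A+\theta\hat e=O(r)$ and
$\delta\bar A_\varphi=O(r^{-1})$, whereas $\xi\rfloor(\cA-\bar A)$ and
$\delta(\cA-\bar A)_\varphi$ are $O(r^{-1-\epsilon})$. The first term of
\eqref{Q} thus differs from \eqref{QMB} by $O(r^{-\epsilon})$, and the
second is $O(r^{-2\epsilon})$. The same counting shows that the symplectic
flux through the boundary vanishes.

It follows that $Q=\bar Q$. The symmetries act on $\bar A$ as they do in
the MB model, so the brackets $\{Q_1,Q_2\}=\delta_2Q_1$ are also unchanged.

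\begin{result}{4}
For any Lagrangian \eqref{L} with $c_+c_-\ne0$, the charges of solutions
obeying \eqref{bc} are finite, integrable and conserved. They form two
Virasoro algebras with the central charges \eqref{G}.
\end{result}

For \eqref{quad}, we recover $c_\pm=(1+qb_6/a)\,3\ell/2G$, with
$a=1/16\pi G$, on a phase space that allows all the unitary massive modes.
The boundary condition for unitarity, $c_\pm>0$, is therefore $\ba>0$.

\section{Concluding remarks}

We have found the complete linearized spectrum of the black hole with
torsion, for every regular vacuum of a Lagrangian function of torsion and
curvature. A single sum rule for the norms leaves exactly fifteen unitary
spectra. In the parity-preserving quadratic model, the two branches of the
black hole behave very differently. For $p=0$, up to four massive modes can
be unitary with positive central charges. For $p\ne0$, propagation and
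unitarity are compatible only on the family \eqref{tune}--\eqref{ineq},
which carries at most two modes and no scalar.

The scope of these statements is limited in three ways. The critical points
excluded by \eqref{reg} need a separate analysis. Linear unitarity is only
a necessary condition, and we do not claim that the unitary vacua are free
of additional nonlinear modes of the kind discussed in \cite{bc13}.
Finally, Result 4 applies to solutions with the falloff \eqref{bc}; we have
not proved that every linearized mode extends to such a solution.

\appendix
\section{Decomposition of the symplectic current}

Let $k$ and $k'$ be solutions of the form \eqref{sol}, and let $\simeq$
denote equality up to an exact form. Put
$\zeta=\nu\,d\chi-\Gamma^{-1}\psi$. Equations \eqref{ydef} and \eqref{kp}
give
\[
\nu\nabla k+b\times k=b\times(k-\nu y[k])=-\hd(b\times\zeta+2\chi b)\,.
\]
Using the self-adjointness of $\nu$ and integrating by parts, we obtain
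\[
k^T\cG\cdot(\nu\nabla\psi'+b\times\psi')
\simeq(\nu\nabla k+b\times k)^T\cG\cdot\psi'
=-\zeta^T\cG\,\psi'-2\chi^T\cG\,\hd\psi'\,.
\]
Moreover, $k\cdot b=-2\,\hd V$, so that
$k^T\cG\cdot(-\chi'b)=2\,\hd V^T\cG\chi'$. For a pure spin-2 solution,
$V=\zeta=\chi=0$. The last two formulas then show that its current with
$k'_p$ is exact, and by antisymmetry so is that of $k_p$ with $h'$.

Collecting the terms, and using $2\,\hd V=2\,\hd\psi-\nu\,d\psi$ from
\eqref{parts}, we find
\begin{align*}
k^T\cG\cdot k'\simeq{}&h^T\cG\cdot h'+\psi^T\cG\Gamma^{-1}\psi'
+2\left(\hd\psi^T\cG\chi'-\chi^T\cG\,\hd\psi'\right)\\
&-d\psi^T\cG\nu\chi'-d\chi^T\cG\nu\,\psi'\,.
\end{align*}
Now substitute $\psi=U+\Up d\chi$. The terms that contain $U$ and $\chi'$
are
\[
2\,\hd U^T\cG\chi'-dU^T\cG\nu\chi'+U^T\cG\Gamma^{-1}\Up\,d\chi'
\simeq2\left(\hd U-M_1dU\right)^T\cG\chi'=0\,.
\]
Those with $\chi$ and $U'$ vanish in the same way, and those with
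$d\chi\,d\chi'$ are exact. What remains is \eqref{sympl}.

The discarded terms are differentials of 1-forms bilinear in the fields.
For normalizable modes, their integrals over a large circle are
$O(r^{1-\Delta-\Delta'})$, so they do not affect the norms.

\section{Realization of the fifteen spectra}

Take $p=\kappa=0$ and $\rho>0$. Then $c_\pm>0$ and $\cG$ is indefinite. Let
$L=L_{\rm MB}+\frac12\sum_Jf_J^TH_Jf_J\,\vol$, with arbitrary symmetric
$H_J$; their off-diagonal entries are the parity-odd couplings. Near
$H_J=0$, the map from $(H_2,H_1,H_0)$ to $(K_2,K_1,\cG\nu_0)$ has an
invertible derivative. We may therefore prescribe the latter as arbitrary
small symmetric matrices. The vacuum is then regular, and all roots of
$P_2$ obey $|\lambda|\ell>1$.

For $J=1,2$, we have $N_J=2$ when $K_J$ has rank two, and $N_J=0$ when
$K_J=0$. If $K_J=\pm ee^T$ has rank one, then $N_J=1$ unless $e$ is null,
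in which case $M_J$ is nilpotent and $N_J=0$. Here ``null'' refers to the
form $\cG^{-1}$ for $J=2$, and to $\Gamma^{-1}\cG^{-1}$ for $J=1$. Both
forms are indefinite, so each has two null directions.

\prg{$N_0=0$.} Choose $K_1,K_2\ge0$ of ranks $N_1,N_2$, with $e$ not null
in the case of rank one, and set $\nu_0=\nu$.

\prg{$N_0=1$.} In a sector with $N_J=0$, take $K_J=-ee^T$ with $e$ null.
Choose the other of $K_1,K_2$ as in the previous case, and much smaller.
Then $v^TK_0v>0$ for some $v$. Set $\nu_0-\nu=\delta\,vv^T\cG$, with small
$\delta>0$. By \eqref{M0}, $E_0$ is spanned by $v$, and $m^2>0$.

\prg{$N_0=2$.} Take $K_2=-e_1e_1^T$ and $K_1=-e_2e_2^T$, where $e_1$ and
$e_2$ are independent null vectors of $\cG^{-1}$. Then $\nu^2=0$,
$\Gamma=1$, $N_1=N_2=0$ and $K_0>0$. Any small positive definite
$\cG(\nu_0-\nu)$ gives two scalars with $m^2>0$.

\medskip
In every case, the conditions \eqref{crit} are satisfied.

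\end{document}
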